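# Associated forms, matrix inversion and projective duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alper, Isaev and Kruzhilin showed that, for binary quartics and ternary cubics, the associated form map is an involution and is given by projective duality. We extend this to every degree and every number of variables. After explicit equivariant linear embeddings, the passage from the gradient of a form to its associated form becomes matrix inversion, which is the Gauss map of a self-dual hypersurface. This yields an invariant that generalizes the catalecticant and the Aronhold invariant and vanishes on no associated form. We use it to prove the conjecture of Alper, Eastwood and Isaev on absolute invariants in full.

## 1. Introduction

Fix $n\ge2$ and $d\ge3$, and put $e=d-1$ and $N=n(d-2)$. Let $V=\mathbb C^n$, with standard basis $v_1,\dots,v_n$, and let $S=\bigoplus S_k=\mathbb C[x_1,\dots,x_n]$.

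Put $\Lambda=\bigwedge^nS_e$. For $g=(g_1,\dots,g_n)\in S_e^n$ write $\omega_g=g_1\wedge\dots\wedge g_n$. The Jacobian determinant defines a linear map $\operatorname{Jac}:\Lambda\to S_N$.

If the resultant $\operatorname{Res}(g)$ is nonzero, then $(g)_N=\sum g_iS_{N-e}$ is a hyperplane in $S_N$ that does not contain $\operatorname{Jac}\omega_g$ [AI2, Lemma 2.4]. The **associated form** $\Phi(g)\in S_N^*$ is defined by
$$\ker\Phi(g)=(g)_N,\qquad \Phi(g)(\operatorname{Jac}\omega_g)=1 .$$

For $f\in S_d$ put $f_i=\partial f/\partial x_i$, $\omega_f=f_1\wedge\dots\wedge f_n$ and $\Delta(f)=\operatorname{Res}(f_1,\dots,f_n)$. Let $X=\{f\in S_d:\Delta(f)\ne0\}$. For $f\in X$ put $\Phi(f)=\Phi(f_1,\dots,f_n)$. These definitions of $\Delta$ and $\Phi$ agree with those of [AIK] up to constant factors.

### Previously known results

The main theorem of [AIK] concerns $(n,d)=(2,4)$ and $(3,3)$, the two cases with $N=d$. It says that $\Phi(f)$ is the tangent hyperplane at $f$ to the orbit $\mathrm{GL}_n\cdot f$. In these cases $\Phi$ also induces an equivariant birational involution. For all other $(n,d)$ the orbit is not a hypersurface.

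The motivating problem in [AIK] is the following conjecture from [AI1], which originates in [EI].

**Conjecture** ([AIK, Conjecture 1.1]). *For every $I\in\mathbb C[X]^{\mathrm{GL}_n}$ there is a rational $\mathrm{GL}_n$-invariant function $R$ on $S_N^*$, defined at all points of $\Phi(X)$, with $R\circ\Phi=I$.*

To my knowledge, the best previous results are these.

- The conjecture holds for ternary cubics [EI] and for $n=2$ [AI2]. It holds for all $(n,d)$ if $R$ is not required to be defined on all of $\Phi(X)$ [AI1]. The general case is listed as open in [I2].
- Associated forms are semistable [F], and $\Phi$ preserves polystability [FI1].
- The induced map of GIT quotients is a *locally closed* immersion [FI2]. This extends $I$ near each point, but does not provide one function $R$ defined on the whole image.
- Isaev [I1, end of §3] asked for an $\mathrm{SL}_n$-invariant that cuts out the boundary of the set of all $\Phi(g)$. Such an invariant was known for $n=2$ (the catalecticant [AI2]) and for $(n,d)=(3,3)$ (the Aronhold invariant [I1]).

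### New results

Let $\rho=(n-1,\dots,1,0)$, and let $W$ be the irreducible $\mathrm{SL}_n$-module with highest weight $(d-2)\rho$. Put
$$m=e^{n(n-1)/2},\qquad r=e^{(n-1)(n-2)/2}.$$
Weyl's formula gives $\dim W=m$. With respect to the upper triangular Borel subgroup, fix a highest weight vector $\ell\in W^*$ and a lowest weight vector $w\in W$ with $\ell(w)=1$.

**Theorem A (inversion).** *There are injective $\mathrm{SL}_n$-equivariant linear maps*
$$B:\Lambda\to\operatorname{End}W,\qquad Y:S_N^*\to\operatorname{End}W$$
*with the following properties.*

1. *$B$ is determined by the identity $\ell\big(\gamma^{-1}B(\omega_g)\gamma w\big)=\det\big(g_i(\gamma v_j)\big)_{i,j}$ for $\gamma\in\mathrm{SL}_n$.*
2. *$\det B(\omega_g)=c\operatorname{Res}(g)^r$ for a constant $c\neq0$.*
3. *$\operatorname{tr}\big(B(\omega)Y(\varphi)\big)=m\,\varphi(\operatorname{Jac}\omega)$ for all $\omega\in\Lambda$ and $\varphi\in S_N^*$.*
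4. *If $g\in S_e^n$ is arbitrary and $\varphi$ vanishes on $(g)_N$, then $B(\omega_g)Y(\varphi)=\varphi(\operatorname{Jac}\omega_g)\,\mathrm{id}_W$.*

*In particular, whenever $\operatorname{Res}(g)\ne0$,*
$$Y(\Phi(g))=B(\omega_g)^{-1}.\tag{1}$$

Put $F(\varphi)=\det Y(\varphi)$. This is an $\mathrm{SL}_n$-invariant of degree $m$ on $S_N^*$. Define the equivariant surjection $\pi:\operatorname{End}W\to S_N$ by
$$\varphi(\pi(M))=\tfrac1m\operatorname{tr}(MY(\varphi)).$$
Identify $\operatorname{End}W\oplus\mathbb C$ with its dual by the bilinear form $\operatorname{tr}(MM')-m\,tt'$, and let
$$Z=\{[M:t]:\det M=t^m\}\subset\mathbb P(\operatorname{End}W\oplus\mathbb C).$$

**Theorem B (projective duality for all $n$ and $d$).** *Let $f\in X$.*

1. *The hypersurface $Z$ is self-dual, and its Gauss map is an $\mathrm{SL}_n$-equivariant birational involution. If $f$ is scaled so that $c\Delta(f)^r=1$, this Gauss map interchanges $[B(\omega_f):1]$ and $[Y(\Phi(f)):1]$.*
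2. *The tangent space at $B(\omega_f)$ to the hypersurface $\mathrm{SL}(W)\cdot B(\omega_f)\subset\operatorname{End}W$ is $\pi^{-1}(\ker\Phi(f))$. If $(n,d)\ne(2,3)$, its image under $\pi$ is*
$$\ker\Phi(f)=S_{N-d}\cdot T_f(\mathrm{GL}_n\cdot f).$$
3. *We have $F(\Phi(f))=c^{-1}\Delta(f)^{-r}$. The differential of $\log F$ at $\Phi(f)$ is $m\operatorname{Hess}(f)\in S_N=S_N^{**}$. Thus the Hessian of $f$ is the tangent hyperplane at $\Phi(f)$ to a level set of $F$.*

For $N=d$, the displayed equality in (2) is the main theorem of [AIK]. That equality by itself is elementary. The new content is that, for every $(n,d)$, the associated form comes from the involutive Gauss map of one fixed hypersurface. Part (3) extends identities computed in [AIK, §§3.1, 3.2, 4.3, 4.5] for the two special cases.

Let $\mathrm{Gr}^\circ$ be the affine open set $\{\operatorname{Res}\ne0\}$ in the Grassmannian $\mathrm{Gr}(n,S_e)$. Put $\operatorname{Ann}_e(\varphi)=\{q\in S_e:\varphi(qS_{N-e})=0\}$.

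**Theorem C (the image).** *The map $\langle g_1,\dots,g_n\rangle\mapsto[\Phi(g)]$ is a closed immersion of $\mathrm{Gr}^\circ$ into the affine variety $\mathbb P(S_N^*)_F=\{F\neq0\}$. Its image is*
$$\{[\varphi]:F(\varphi)\ne0,\ \dim\operatorname{Ann}_e(\varphi)\ge n\}.$$

This answers Isaev's question. It also contains the semistability and polystability results quoted above.

**Theorem D.** *The conjecture holds for all $n\ge2$ and $d\ge3$. More precisely, every $I\in\mathbb C[X]^{\mathrm{GL}_n}$ equals $(P/F^k)\circ\Phi$ for some $k\geq 0$ and some $\mathrm{SL}_n$-invariant form $P$ of degree $km$ on $S_N^*$.*

### Sources of the ideas

For $n=2$, formula (1) is the classical fact that the inverse of a Bézout matrix is a Hankel matrix.

The line bundle used in §2 pushes forward to the homogeneous Ulrich bundle of Eisenbud, Schreyer and Weyman [ES]. The existence of a linear map $B$ with property A(2) is their result; we reprove it because we need the construction. The map $Y$ is a Young flattening in the sense of Landsberg and Ottaviani [LO]. Oeding [O] studied Young flattenings of monomials, including the powers of the product of the variables, which are the associated forms of Fermat forms. The new ingredients are the identity A(4) linking $B$ and $Y$, and the formula A(1), which shows that $B$ is injective.

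Theorem D also uses a theorem of Fedorchuk and Isaev on the gradient map. We include a proof of the part we need in §4.

## 2. Proof of Theorem A

### 2.1. A line bundle on the flag variety

Let $\mathrm{Fl}$ be the variety of complete flags in $V$, with tautological bundles $\mathcal V_1\subset\dots\subset\mathcal V_n$. Put $\mathcal O(1)=\mathcal V_1^*$. Then $H^q(\mathrm{Fl},\mathcal O(k))=H^q(\mathbb P^{n-1},\mathcal O(k))$.

For $a\in\mathbb Z^n$ let $L_a=\bigotimes_i(\mathcal V_i/\mathcal V_{i-1})^{-a_i}$. We use Bott's theorem [We, §4.1] in the following form.

- If $a+\rho$ has two equal entries, then $L_a$ has no cohomology.
- Otherwise let $b+\rho$ be the decreasing rearrangement of $a+\rho$, and let $q$ be the number of pairs $i<j$ with $(a+\rho)_i<(a+\rho)_j$. The only nonzero cohomology group is $H^q(L_a)$, and it is the Schur module $\mathbb S_b(V^*)$.

Take $L=L_{(e-1)\rho}$. For $L(-je)$ the vector $a+\rho$ is
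$$e\,(n-1-j,\ n-2,\ \dots,\ 1,\ 0).$$
Hence, as $\mathrm{SL}_n$-modules:

- **(a)** the only cohomology of $L$ is $H^0(L)=W$;
- **(b)** $L(-je)$ has no cohomology for $1\le j\le n-1$;
- **(c)** the only cohomology of $L(-ne)$ is $W':=H^{n-1}(L(-ne))\cong W$.

Fix an equivariant identification $W'=W$.

### 2.2. The map $B$

Let $\mathcal M$ be a coherent sheaf on $\mathrm{Fl}$ and let $g=(g_1,\dots,g_k)\in S_e^k$. The Koszul complex $K(g;\mathcal M)$ has the term $\bigwedge^j\mathbb C^k\otimes\mathcal M(-je)$ in degree $-j$. Its differential is $\kappa_g=\sum g_i\iota_i$, where $\iota_i$ is contraction with the $i$-th coordinate functional. Its hypercohomology spectral sequence is
$$E_1^{-j,q}=\textstyle\bigwedge^j\mathbb C^k\otimes H^q(\mathcal M(-je)),\qquad d_s:E_s^{-j,q}\to E_s^{-j+s,\,q-s+1}.$$
This spectral sequence is functorial for maps of complexes. If the $g_i$ have no common zero in $\mathbb P^{n-1}$, the complex is exact and $E_\infty=0$.

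Take $k=n$ and $\mathcal M=L$. By (a)–(c), the only nonzero terms are $E^{-n,n-1}=W'$ and $E^{0,0}=W$. Define
$$B_g=d_n:W'\to W .$$

We check that $B_g$ is multilinear and alternating in $g$. Fix a finite affine cover of $\mathrm{Fl}$. By (b), the Čech complex of $L(-je)$ is exact for $1\le j\le n-1$. It therefore has a $\mathbb C$-linear contracting homotopy $h_j$, which we choose independently of $g$. If a Čech cocycle $z$ represents a class in $W'$, the usual zigzag description of $d_n$ gives
$$B_g[z]=\pm\,\kappa_gh_1\kappa_g\cdots h_{n-1}\kappa_g z=\pm\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,g_{\sigma(1)}h_1g_{\sigma(2)}\cdots h_{n-1}g_{\sigma(n)}z .$$
The signs $\pm$ depend only on $n$. Thus $B_g=B(\omega_g)$ for a linear map $B:\Lambda\to\operatorname{End}W$. This map is equivariant because $\gamma\in\mathrm{SL}_n$ carries $K(g;L)$ isomorphically to $K(\gamma g;L)$.

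If $\operatorname{Res}(g)\ne0$, then $E_\infty=0$, so $B(\omega_g)$ is invertible. The resultant is irreducible, of degree $e^{n-1}$ in each $g_i$ [GKZ, Ch. 13]. Hence the polynomial $\det B(\omega_g)$ is a nonzero constant times a power of $\operatorname{Res}(g)$. It has degree $m$ in each $g_i$, so the exponent is $m/e^{n-1}=r$. This proves A(2).

### 2.3. The formula for $B$

Evaluation of sections of $L$ at the standard flag is a highest weight vector of $W^*$, so it is proportional to $\ell$. Put $V^{(k)}=\langle v_1,\dots,v_k\rangle$.

**Lemma 1.** *Let $1\le k\le n$. If $g_k,\dots,g_n$ vanish on $V^{(k)}$, then $\ell\circ B(\omega_g)=0$.*

*Proof.* Let $\mathrm{Fl}_k\subset\mathrm{Fl}$ consist of the flags whose $i$-th member is $V^{(i)}$ for all $i\ge k$. This is the flag variety of $V^{(k)}$, and it contains the standard flag. The restriction $L_k=L|_{\mathrm{Fl}_k}$ is the bundle of §2.1 for $V^{(k)}$. By (b), $L_k(-je)$ has no cohomology for $1\le j\le k-1$. (For $k=1$, $\mathrm{Fl}_k$ is a point and this statement is empty.)

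Since $g_k,\dots,g_n$ vanish on $\mathrm{Fl}_k$, restriction of sections and the projection $\mathbb C^n\to\mathbb C^{k-1}$ define a map of complexes
$$K(g_1,\dots,g_n;L)\longrightarrow K(g_1,\dots,g_{k-1};L_k).$$
The spectral sequence of the target is concentrated in column $0$. Its term $E_n^{0,0}$ is therefore $H^0(L_k)$, and its term $E_n^{-n,n-1}$ is zero. By functoriality, every section in the image of $B(\omega_g)$ restricts to zero on $\mathrm{Fl}_k$. In particular it vanishes at the standard flag. ∎

Consider the functional $\lambda(\omega)=\ell(B(\omega)w)$ on $\Lambda$. The weights of $\ell$ and $w$ are opposite, so $\lambda$ is invariant under the diagonal torus of $\mathrm{SL}_n$.

Suppose that $g_1,\dots,g_n$ are monomials with $\lambda(\omega_g)\ne0$. Torus invariance gives
$$g_1\cdots g_n=(x_1\cdots x_n)^e.$$
By Lemma 1, applied after reordering the $g_i$, at least $k$ of them lie in $\mathbb C[x_1,\dots,x_k]$ for each $k$.

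It follows by induction on $k$ that every $x_k^e$ occurs among the $g_i$. Indeed, suppose that $x_1^e,\dots,x_{k-1}^e$ occur. By the product formula, the other monomials do not involve $x_1,\dots,x_{k-1}$. One of them lies in $\mathbb C[x_1,\dots,x_k]$, so it is $x_k^e$.

Thus $\lambda(\omega)$ is a constant $c_0$ times the coefficient of $x_1^e\wedge\dots\wedge x_n^e$ in $\omega$. Equivalently, $\lambda(\omega_g)=c_0\det(g_i(v_j))$ for all $g\in S_e^n$. Applying this to $\gamma^{-1}g$ gives
$$\ell\big(\gamma^{-1}B(\omega_g)\gamma w\big)=c_0\det\big(g_i(\gamma v_j)\big).\tag{2}$$

The translates of $\ell\otimes w$ span $W^*\otimes W$. To see this, note that the upper unitriangular group fixes $\ell$, and its translates of $w$ span $W$. So the span contains $\ell\otimes W$, and hence $\gamma\ell\otimes W$ for every $\gamma$.

Consequently (2) determines $B$. Since $B\ne0$, we have $c_0\ne0$. Rescale $B$ so that $c_0=1$. This proves A(1).

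Antisymmetrization embeds $\Lambda$ in $S_e^{\otimes n}$, sending $\omega_g$ to the polynomial $\det(g_i(p_j))$ in the vectors $p_1,\dots,p_n$. If $B(\omega)=0$, then by A(1) and linearity the polynomial attached to $\omega$ vanishes whenever $\det(p_1,\dots,p_n)=1$. Being homogeneous, it vanishes identically. So $B$ is injective.

### 2.4. The map $Y$

By Serre duality, $H^{n-1}(\mathcal O(-ne))=S_N^*$. A section $s\in W$ is a sheaf map $\mathcal O\to L$. For $\varphi\in S_N^*$, define $Y(\varphi)s$ to be the image of $\varphi$ under the induced map
$$H^{n-1}(\mathcal O(-ne))\to H^{n-1}(L(-ne))=W' .$$
This gives an equivariant linear map $Y:S_N^*\to\operatorname{End}W$.

**Lemma 2.** *If $\varphi$ vanishes on $(g)_N$, then $B(\omega_g)Y(\varphi)$ is a scalar operator. The scalar is nonzero if $\operatorname{Res}(g)\ne0$ and $\varphi\ne0$.*

*Proof.* Consider the spectral sequence of $K(g;\mathcal O)$. Here $E_1^{0,0}=\mathbb C$, and all other nonzero terms lie in the row $q=n-1$. The differential
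$$d_1:E_1^{-n,n-1}=S_N^*\longrightarrow E_1^{-n+1,n-1}=(S_{N-e}^*)^n$$
has as its components, up to sign, the transposes of multiplication by the $g_i$. So $d_1\varphi=0$. Hence $\varphi$ survives to $E_n$, and we obtain a number $a=d_n\varphi\in E_n^{0,0}=\mathbb C$.

A section $s\in W$ defines a map of complexes $K(g;\mathcal O)\to K(g;L)$. On spectral sequences it sends $1$ to $s$ and $\varphi$ to $Y(\varphi)s$. It commutes with $d_n$, so
$$B(\omega_g)Y(\varphi)s=a\,s .$$

If $\operatorname{Res}(g)\ne0$, then $E_\infty=0$. No differential enters column $-n$, so $E_n^{-n,n-1}$ is a subspace of $S_N^*$ on which $d_n$ is injective. Thus $a\ne0$ when $\varphi\neq0$. ∎

The bilinear form $\operatorname{tr}(B(\omega)Y(\varphi))$ is invariant. It therefore equals $\varphi(\tau(\omega))$ for an equivariant linear map $\tau:\Lambda\to S_N$. By Lemma 2, $\tau\ne0$.

The multiplicity of the $\mathrm{SL}_n$-module $S_N$ in $S_e^{\otimes n}$ is the number of semistandard tableaux of shape $(N+1,1^{n-1})$ and content $(e,\dots,e)$. There is exactly one such tableau: the first column must be $1,\dots,n$, and the rest of the first row is then forced. Hence $\tau$ is a nonzero multiple of $\operatorname{Jac}$. Rescale $Y$ so that $\tau=m\operatorname{Jac}$. This proves A(3).

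Taking the trace in Lemma 2 now identifies the scalar as $\varphi(\operatorname{Jac}\omega_g)$. This proves A(4) and (1). Finally, $Y$ is nonzero and $S_N^*$ is irreducible, so $Y$ is injective. Theorem A is proved. ∎

**Remark.** By Pieri's rule, $Y$ is the only equivariant linear map $S_N^*\to\operatorname{End}W$ up to a scalar. For $n=2$ it is therefore the catalecticant matrix, and $F$ is the catalecticant up to a scalar. For $(n,d)=(3,3)$, $F$ is a nonzero invariant of degree $8$ of ternary cubics. It is thus a multiple of the square of the Aronhold invariant of degree $4$.

## 3. Proofs of Theorems B and C

**Proof of Theorem B.** (1) The hypersurface $Z$ is the closure of $\{[M:1]:M\in\mathrm{SL}(W)\}$. At such a point, the differential of $\det M-t^m$ is
$$(M',t')\longmapsto\operatorname{tr}(M^{-1}M')-mt'.$$
Under our identification this functional is $(M^{-1},1)$. So the Gauss map is $[M:1]\mapsto[M^{-1}:1]$. It is an involution of a dense open subset of $Z$, and it commutes with conjugation. In particular $Z$ is self-dual. The last assertion follows from A(2) and (1).

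(2) The set $\mathrm{SL}(W)\cdot B(\omega_f)$ is a nonzero level set of the determinant. Its tangent space at $B(\omega_f)$ consists of the $M'$ with $\operatorname{tr}(M'B(\omega_f)^{-1})=0$. By (1), this condition reads $\Phi(f)(\pi(M'))=0$.

The map $\pi$ is onto because $Y$ is injective, so the image of the tangent space is $\ker\Phi(f)$. Finally, $T_f(\mathrm{GL}_n\cdot f)=\sum_iS_1f_i$. If $(n,d)\neq(2,3)$, then $N\ge d$, and multiplying by $S_{N-d}$ gives $\sum_iS_{N-e}f_i=\ker\Phi(f)$.

(3) Taking determinants in (1) gives the value of $F(\Phi(f))$. By (1) and A(3), the derivative of $\log F$ at $\Phi(f)$ in the direction $\psi$ is
$$\operatorname{tr}\big(Y(\Phi(f))^{-1}Y(\psi)\big)=\operatorname{tr}\big(B(\omega_f)Y(\psi)\big)=m\,\psi(\operatorname{Hess}f).\qquad∎$$

**Proof of Theorem C.** Since $B$ is injective, its composition with the Plücker embedding is a closed immersion $\mathrm{Gr}(n,S_e)\to\mathbb P(\operatorname{End}W)$. By A(2), the preimage of $\mathrm{PGL}(W)$ is $\mathrm{Gr}^\circ$. So $\mathrm{Gr}^\circ\to\mathrm{PGL}(W)$ is a closed immersion.

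Inversion is an automorphism of the variety $\mathrm{PGL}(W)$. By (1), the map $\langle g\rangle\mapsto[Y(\Phi(g))]$ is therefore also a closed immersion into $\mathrm{PGL}(W)$. It factors through the closed subvariety $\mathbb P(Y(S_N^*))\cap\mathrm{PGL}(W)$, which $Y$ identifies with $\mathbb P(S_N^*)_F$. This proves the first assertion.

Every $\Phi(g)$ satisfies the two conditions in the theorem. Conversely, suppose that $F(\varphi)\ne0$ and that $g_1,\dots,g_n\in\operatorname{Ann}_e(\varphi)$ are linearly independent. Then A(4) gives
$$B(\omega_g)=\varphi(\operatorname{Jac}\omega_g)\,Y(\varphi)^{-1}.$$
The left side is nonzero because $B$ is injective. So the scalar is nonzero and $B(\omega_g)$ is invertible. By A(2), $\operatorname{Res}(g)\ne0$. Since $\varphi$ vanishes on the hyperplane $(g)_N$, we get $[\varphi]=[\Phi(g)]$. ∎

## 4. The gradient map and the proof of Theorem D

Let $G=\mathrm{GL}_n$. For $h\in S_d$, let $U_h$ be the span of the first partial derivatives of $h$. The gradient map $\nabla:X\to\mathrm{Gr}^\circ$, $f\mapsto U_f$, is $G$-equivariant.

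**Proposition 3.** *The map $\nabla^*:\mathbb C[\mathrm{Gr}^\circ]^G\to\mathbb C[X]^G$ is surjective.*

This is the restriction to nondegenerate forms of [FI2, Theorem 2.1]. Our proof follows [FI2] in reducing to normal spaces and in using the torus attached to a direct sum decomposition. Steps 1 and 3 use different arguments.

*Proof.* Let $\mathcal R=\mathbb C[X]^G$, and let $\mathcal R'$ be the image of $\nabla^*$. We show that $\operatorname{Spec}\mathcal R\to\operatorname{Spec}\mathcal R'$ is finite, injective on closed points, and injective on tangent spaces. It is then a closed immersion, so $\mathcal R'=\mathcal R$.

Every $f\in X$ is stable [MFK, Proposition 4.2]. Thus its stabilizer $G_f$ is finite, $Gf$ is closed in $X$, and $\mathrm{SL}_nf$ is closed in $S_d$.

**Step 1. Closed orbits and finiteness.** Give $S$ the unitarily invariant Hermitian product for which multiplication by $x_a$ is adjoint to $\partial_a$. Give $\Lambda$ the induced product. Let $E_{ab}=x_a\partial_b$ act on $S_d$, and on $\Lambda$ as a derivation.

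Call a vector $u$ *balanced* if the matrix $(\langle E_{ab}u,u\rangle)_{a,b}$ is scalar. By the Kempf–Ness theorem [KN], an $\mathrm{SL}_n$-orbit is closed if and only if it contains a balanced vector.

If $0\ne f\in S_d$ is balanced, then $\langle f_b,f_a\rangle=\eta\,\delta_{ab}$ with $\eta>0$. So $\omega_f\ne0$, and Euler's formula gives
$$\langle E_{ab}\omega_f,\omega_f\rangle=\eta^{n-1}\sum_i\langle x_a\partial_bf_i,f_i\rangle=\eta^{n-1}\sum_i\langle\partial_if_b,\partial_if_a\rangle=e\,\eta^n\delta_{ab}.$$
Hence the $\mathrm{SL}_n$-equivariant map $f\mapsto\omega_f$ sends nonzero closed orbits to nonzero closed orbits. This has two consequences.

First, $G\,U_f$ is closed in $\mathrm{Gr}^\circ$ for $f\in X$. Indeed, it is the image of the closed orbit $\mathrm{SL}_n\omega_f$ under the finite map
$$\{\omega\text{ decomposable}:\det B(\omega)=\det B(\omega_f)\}\to\mathrm{Gr}^\circ .$$

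Second, let $\mathcal P\subset\mathbb C[S_d]^{\mathrm{SL}_n}$ be the pullback of $\mathbb C[\Lambda]^{\mathrm{SL}_n}$. The orbit closure of a semistable form contains a nonzero closed orbit. So the homogeneous elements of positive degree in $\mathcal P$ cut out the null cone of $S_d$. By Hilbert's finiteness criterion, $\mathbb C[S_d]^{\mathrm{SL}_n}$ is finite over $\mathcal P$.

By A(2), $\Delta^r\in\mathcal P$. Inverting $\Delta^r$ and taking parts of degree zero shows that $\mathcal R$ is integral over $\mathcal P[\Delta^{-r}]_0\subset\mathcal R'$. Thus $\mathcal R$ is finite over $\mathcal R'$.

**Step 2. Fibres and injectivity.** Fix $f\in X$. Put $U=U_f$, and let $\tilde f$ be the symmetric $d$-linear form attached to $f$. Following Harrison [H], let
$$\mathcal C=\{A\in\operatorname{End}V:\tilde f(Au_1,u_2,\dots)=\tilde f(u_1,Au_2,\dots)\text{ for all }u_i\}.$$
An element of $\mathcal C$ can be moved between any two arguments of $\tilde f$. Since $d\ge3$, for $A,A'\in\mathcal C$ we have
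$$\tilde f(AA'u_1,u_2,u_3,\dots)=\tilde f(u_1,Au_2,A'u_3,\dots)=\tilde f(A'Au_1,u_2,u_3,\dots).$$
The $f_i$ are linearly independent, so $AA'=A'A$. It follows that $\mathcal C$ is a commutative algebra.

If $A\in\mathcal C$ and $A^2=0$, then $\tilde f(Au,Au,\dots)=0$, so every vector $Au$ is a critical point of $f$. Hence $A=0$. So $\mathcal C$ is reduced, and $\mathcal C\cong\mathbb C^k$ for some $k$. Its idempotents give decompositions
$$V=V_1\oplus\dots\oplus V_k,\qquad f=f^{(1)}+\dots+f^{(k)},\quad f^{(j)}\in\operatorname{Sym}^dV_j^*.$$
The torus $\Theta=\mathcal C^\times\subset G$ fixes $U$ and is normalized by $G_f$.

Suppose $U_h=U$. Then $\tilde h(u_1,u_2,\dots)=\tilde f(Au_1,u_2,\dots)$ for some invertible $A$, and the symmetry of $\tilde h$ gives $A\in\mathcal C$. So $h=\sum c_jf^{(j)}$ with all $c_j\ne0$. Therefore
$$\nabla^{-1}(U)=\Theta f,\qquad G_U=\Theta\,G_f ,$$
where $G_U$ is the stabilizer of $U$.

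In particular, $\nabla$ sends distinct orbits to distinct orbits. These are closed by Step 1, so invariants separate them. This proves injectivity on closed points.

**Step 3. Invariants of the normal spaces.** Let $\mathcal N$ be the normal space to $Gf$ at $f$, and let $\mathcal N'$ be the normal space to $GU$ at $U$. The differential of $\nabla$ induces a $G_f$-equivariant map $\nu:\mathcal N\to\mathcal N'$. We claim that
$$\nu^*:\mathbb C[\mathcal N']^{G_U}\to\mathbb C[\mathcal N]^{G_f}\quad\text{is surjective.}\tag{3}$$

Choose coordinates adapted to $V=\bigoplus V_j$. Identify the tangent space $\operatorname{Hom}(U,S_e/U)$ of the Grassmannian with $(S_1\otimes S_e)/(S_1\otimes U)$, letting $\sum x_a\otimes q_a$ represent the map $f_a\mapsto q_a$. The differential of $\nabla$ is then induced by $Dh=\sum_a x_a\otimes\partial_ah$. With $J=S_1U=T_f(Gf)$, we have
$$\mathcal N=S_d/J,\qquad\mathcal N'=(S_1\otimes S_e)/(S_1\otimes U+DJ).$$

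The decomposition of $V$ gives a multigrading $S=\bigoplus_{\alpha\in\mathbb N^k}S_\alpha$. Both $U$ and $J$ are multigraded, so $\mathcal N=\bigoplus_{|\alpha|=d}\mathcal N_\alpha$. Write $\varepsilon_j$ for the unit vectors of $\mathbb Z^k$, and parametrize $\Theta$ so that $t$ acts on $S_\alpha$ by $t^\alpha$.

If $x_a\in V_j^*$, then $f_a\in S_{e\varepsilon_j}$. So $\Theta$ acts on the image of $V_j^*\otimes S_{\alpha-\varepsilon_j}$ in $\operatorname{Hom}(U,S_e/U)$ with weight $\alpha-d\varepsilon_j$.

For $|\alpha|=d$ and $\alpha_j>0$, define $p_{\alpha,j}:S_1\otimes S_e\to\mathcal N_\alpha$ as follows. Project to $V_j^*\otimes S_{\alpha-\varepsilon_j}$, multiply the two factors, divide by $\alpha_j$, and reduce modulo $J$. By Euler's formula in the variables of $V_j$, the element $p_{\alpha,j}(Dh)$ is the class of the $\alpha$-component of $h$.

Since $U$ and $J$ are multigraded, $p_{\alpha,j}$ kills $S_1\otimes U$ and $DJ$. It therefore descends to $\mathcal N'$, where
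$$p_{\alpha,j}\circ\nu=(\text{projection }\mathcal N\to\mathcal N_\alpha),\qquad p_{\alpha,j}(t\xi)=t^{\alpha-d\varepsilon_j}p_{\alpha,j}(\xi).\tag{4}$$

The group $G_f$ contains every $t\in\Theta$ with $t_1^d=\dots=t_k^d=1$. So each $G_f$-invariant polynomial on $\mathcal N$ is a linear combination of products $y_1\cdots y_s$ with
$$y_i\in\mathcal N_{\alpha^i}^*,\qquad \alpha^1+\dots+\alpha^s=d\beta\ \text{ for some }\beta\in\mathbb N^k.$$

Fix such a product, and note that $|\beta|=s$. Take $\beta_j$ copies of each index $j$. Join $i\in\{1,\dots,s\}$ to all copies of $j$ whenever $\alpha^i_j>0$. For a subset $Q\subset\{1,\dots,s\}$, let $Q'$ be the set of $j$ with $\alpha^i_j>0$ for some $i\in Q$. The number of neighbours of $Q$ is
$$\sum_{j\in Q'}\beta_j\ \ge\ \frac1d\sum_{i\in Q}\sum_{j\in Q'}\alpha^i_j=|Q|.$$
By Hall's marriage theorem there is a perfect matching. That is, there are indices $j(i)$ with $\alpha^i_{j(i)}>0$ and $\sum_i\varepsilon_{j(i)}=\beta$.

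By (4), the polynomial $\prod_i\big(y_i\circ p_{\alpha^i,j(i)}\big)$ on $\mathcal N'$ is $\Theta$-invariant and pulls back to $y_1\cdots y_s$. So every $G_f$-invariant polynomial on $\mathcal N$ is the pullback of a $\Theta$-invariant polynomial on $\mathcal N'$. Average the latter over the finite group $G_f$, which normalizes $\Theta$. The result is invariant under $G_U=\Theta G_f$ and has the same pullback. This proves (3).

**Step 4. Tangent spaces.** Let $\mathfrak b\subset\mathbb C[X]$ and $\mathfrak a\subset\mathbb C[\mathrm{Gr}^\circ]$ be the ideals of the closed orbits $Gf$ and $GU$. Let $\mathfrak m=\mathfrak b^G$, a maximal ideal of $\mathcal R$.

The orbits and the ambient varieties are smooth, and taking $G$-invariants is exact. So for all $j\geq0$,
$$(\mathfrak b^j)^G/(\mathfrak b^{j+1})^G=\mathbb C[\mathcal N]_j^{G_f},\qquad(\mathfrak a^j)^G/(\mathfrak a^{j+1})^G=\mathbb C[\mathcal N']_j^{G_U}.$$
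On these quotients $\nabla^*$ induces $\nu^*$. By (3) and induction, $\mathcal R=\mathcal R'+(\mathfrak b^j)^G$ for every $j$.

All orbits in $X$ are closed, so the zero set of $\mathfrak m$ in $X$ is exactly $Gf$. Hence $\mathfrak b^j\subset\mathfrak m^2\mathbb C[X]$ for large $j$. Applying the Reynolds operator gives $(\mathfrak b^j)^G\subset\mathfrak m^2$. Thus $\mathcal R=\mathcal R'+\mathfrak m^2$, which is injectivity on the tangent space at $\mathfrak m$. ∎

**Proof of Theorem D.** By Theorem C, the pullback $\mathbb C[\mathbb P(S_N^*)_F]\to\mathbb C[\mathrm{Gr}^\circ]$ is an equivariant surjection. It remains surjective on $\mathrm{SL}_n$-invariants because $\mathrm{SL}_n$ is reductive. Scalar matrices act trivially on both varieties, so these are also the $G$-invariants. Composing with the surjection of Proposition 3, we find that
$$\Phi^*:\mathbb C[\mathbb P(S_N^*)_F]^{G}\longrightarrow\mathbb C[X]^{G}$$
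is surjective.

Every element of the source has the form $P/F^k$, where $P$ is an $\mathrm{SL}_n$-invariant form of degree $km$. Such a quotient is a rational $\mathrm{GL}_n$-invariant function on $S_N^*$. It is defined on all of $\Phi(X)$, because $F(\Phi(f))=c^{-1}\Delta(f)^{-r}\ne0$. ∎
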